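\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hr}{\hookrightarrow}
\newcommand{\K}{{\mathcal K}}
\newcommand{\itp}{\mathbin{\hat{\hat\otimes}}}

\numberwithin{equation}{section}

\begin{document}

\title[Compact operators on $C(\alpha,l_p)$ spaces]{A short proof, in ZFC, of the classification of the spaces of compact operators on $C([1,\alpha],l_p)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alspach and Galego determined the isomorphism classes of the spaces $\K(C([1,\lambda],l_p),C([1,\xi],l_q))$, $1<p\le q<\infty$, assuming that $|\lambda|$ is smaller than every real-valued measurable cardinal. We give a short proof of their theorem by gliding humps and averaging. Besides textbook facts, it uses only the classical isomorphisms between the scalar spaces $C([1,\xi])$. The proof needs no assumption on $|\lambda|$, so the classification holds in ZFC. This answers a question of those authors.
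\end{abstract}

\maketitle

\section{Introduction}

Throughout, Banach spaces are real, operators are bounded and linear, and cardinals are identified with initial ordinals. For an ordinal $\xi\ge1$ and a Banach space $Y$, the symbol $C(\xi,Y)$ stands for the space of continuous functions from $[1,\xi]$ to $Y$ with the supremum norm. When $\alpha$ is a limit ordinal, $C_0(\alpha,Y)$ consists of the members of $C(\alpha,Y)$ that vanish at $\alpha$. For a cardinal $m$, the $c_0$-sum and the $l_1$-sum of $m$ copies of $Y$ are $c_0(m,Y)$ and $l_1(m,Y)$, and $c_0(Y)=c_0(\omega,Y)$. We omit $Y$ when $Y=\mathbb R$. The space of compact operators from $Y$ to $Z$ is $\K(Y,Z)$, and $Y\itp Z$ is the injective tensor product. Isomorphism is denoted by $\sim$ and isomorphic embeddability by $\hr$.

Our subject is the family of spaces
$$\K(C(\lambda,l_p),C(\xi,l_q)),\qquad 1<p,q<\infty .$$
Galego studied the case $p>q$ in \cite{G3,G4} and part of the case $p\le q$ in \cite{G5}. Alspach and Galego \cite{AG2} then classified these spaces for $p\le q$, provided that $|\lambda|$ is smaller than every real-valued measurable cardinal. For infinite $\lambda$ and $\xi$, their theorem says that the isomorphism class records exactly the cardinal $|\lambda|$ and the isomorphism class of $C(\xi)$, with one exception: for an uncountable regular cardinal $\alpha$, the ordinals $\xi=\alpha m$, $1\le m<\omega$, all give the same class. For finite $\lambda$, the ordinal $\alpha\omega$ gives that class too. They asked whether the restriction on $|\lambda|$ can be removed \cite[Problem 5.4]{AG2}.

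The proof in \cite{AG2} rests on Galego's classification of the spaces $C(\xi,X)$ for $X$ with the Mazur property \cite{G21}. It also calls on Kappeler's permanence theorems for that property \cite{Ka}, on Rosenthal's disjointness lemma \cite{R}, and on embedding theorems of Samuel \cite{S1} and Galego \cite{G2}. The Mazur property is the source of the restriction on $|\lambda|$. It is needed to compute certain quotients of subspaces of the bidual, a method due to Semadeni \cite{Se} and Kislyakov \cite{Kis}. The recent development of this method by Candido \cite{Ca} also excludes real-valued measurable cardinals in its treatment of $l_1$-sums.

We prove the classification without any of these results, and without restriction on $\lambda$. In Section \ref{prelim} the spaces are put in the form $C(\xi,X)$. In Section \ref{sub} one gliding hump lemma and one induction recover both $|\lambda|$ and $\xi^\omega$ from the space, for countable and uncountable ordinals alike. In Section \ref{copies} we prove a cancellation law
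$$C_0(\alpha,Y)\hr C_0(\alpha,Z)\ \Longrightarrow\ Y\hr Z$$
by writing down the embedding of $Y$ into $Z$. This replaces the bidual method. Section \ref{class} contains the classification (Theorems \ref{infinite} and \ref{finite}). Where a step adapts an earlier argument, we say so at that step.

\section{Preliminaries}\label{prelim}

From the scalar theory of Bessaga and Pe\l czy\'nski \cite{BP}, Gul'ko and Os'kin \cite{GO}, and Kislyakov \cite{Kis} we need only the half that asserts the existence of isomorphisms.

\begin{theorem}\label{scalar}
Let $\xi$ be an infinite ordinal and $\rho=|\xi|$.
\begin{enumerate}
\item If $\rho=\omega$, or $\rho$ is singular, or $\rho^2\le\xi$, then $C(\xi)\sim C(\eta)$ whenever $\xi\le\eta<\xi^\omega$.
\item If $\rho$ is uncountable and regular, and $\xi=\rho\xi'+\delta$ with $\xi'\le\rho$ and $\delta<\rho$, then $C(\xi)\sim C(\rho\cdot|\xi'|)$.
\end{enumerate}
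\end{theorem}

Every infinite ordinal $\xi$ lies in exactly one interval $[\alpha,\alpha^\omega)$ with $\alpha$ of the form $\omega^{\omega^\beta}$. We call $\alpha$ the \emph{base} of $\xi$. Note that $\xi^\omega=\alpha^\omega$ and that $\gamma^\omega\le\alpha$ for all $\gamma<\alpha$. By Theorem \ref{scalar},
\begin{equation}\label{normal}
C(\xi)\sim C(\alpha m)\quad\text{for some cardinal $m$ with } 1\le m\le\alpha,
\end{equation}
and we can take $m=1$ unless $\alpha$ is an uncountable regular cardinal.

The space $C(\alpha m)$ is the direct sum of two subspaces. The functions vanishing at all multiples of $\alpha$ form a copy of $c_0(m,C_0(\alpha))$, and the functions constant on each interval $(\alpha\beta,\alpha(\beta+1)]$ form a copy of $C(m)$. The first summand absorbs the second. Indeed, $C(m)\oplus C_0(\alpha)\sim C_0(m+\alpha)=C_0(\alpha)$ if $m<\alpha$, and $C(m)\sim C_0(\alpha)$ if $m=\alpha$. Tensoring with a Banach space $Y$, we see that \eqref{normal} implies
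\begin{equation}\label{vector}
C(\xi,Y)\sim c_0(m,C_0(\alpha,Y))=C_0(\alpha,c_0(m,Y)).
\end{equation}

Fix $1<p,q<\infty$ and let $p'$ be the conjugate exponent of $p$. For $\kappa$ equal to $1$ or to an infinite cardinal, put
$$V_\kappa=l_1(\kappa,l_{p'}),\qquad X_\kappa=\K(c_0(\kappa,l_p),l_q)=V_\kappa\itp l_q .$$
Let $\kappa(\lambda)=1$ if $1\le\lambda<\omega$, and $\kappa(\lambda)=|\lambda|$ if $\lambda\ge\omega$. The dual of $C(\lambda,l_p)$ is isomorphic to $V_{\kappa(\lambda)}$, and $C(\xi,l_q)=C(\xi)\itp l_q$ has the approximation property. Hence, by \cite[Proposition 5.3]{DF},
\begin{equation}\label{reduce}
\K(C(\lambda,l_p),C(\xi,l_q))\sim V_{\kappa(\lambda)}\itp C(\xi)\itp l_q\sim C(\xi,X_{\kappa(\lambda)}).
\end{equation}

We write $V$ and $X$ when $\kappa$ is fixed. Both spaces are isomorphic to their squares, and $l_1(\kappa)\hr V\hr X$. Let $Q_N$, $N\ge1$, be the basis projections of $l_q$, acting on $X$ by composition. Then $Q_Nu\to u$ for each $u\in X$, and $Q_NX\sim V^N\sim V$. We use two more facts about $V$.
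\begin{enumerate}
\item[(V1)] $c_0\not\hr V$, and $\|Ue_j\|\to0$ for every operator $U:c_0\to V$.
\item[(V2)] $l_1(\tau)\not\hr V$ for every infinite cardinal $\tau>\kappa$.
\end{enumerate}
For (V1), each separable subspace of $V$ embeds in the separable dual space $l_1(\omega,l_{p'})$. So $V$ does not contain $c_0$, and weakly unconditionally Cauchy series in $V$ converge \cite[Section 2.e]{LT}. For (V2), $V$ is reflexive if $\kappa=1$ and has density character $\kappa$ otherwise.

The assumption $p\le q$ enters only through the next fact \cite[Theorem 5.3]{AG1}.

\begin{lemma}\label{absorb}
If $p\le q$, then $X_1\sim c_0(X_1)$.
\end{lemma}

\begin{proof}
Identify $X_1$ with $\K((\sum l_p)_{l_p},(\sum l_q)_{l_q})$. The diagonal blocks of a compact operator tend to $0$ in norm. Conversely, since $p\le q$, each $(u_j)\in c_0(X_1)$ defines a compact block diagonal operator of norm $\sup_j\|u_j\|$. Thus $c_0(X_1)$ is complemented in $X_1$. As $c_0(X_1)$ is isomorphic to its square, $X_1\sim X_1\oplus c_0(X_1)\sim c_0(X_1)$.
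\end{proof}

\section{On the subspaces of $C(\xi,X_\kappa)$ spaces}\label{sub}

By \eqref{vector}, $C(\xi,X)$ is isomorphic to a space $W$ of the kind considered in the following lemma.

\begin{lemma}\label{hump}
Let $\alpha$ be a limit ordinal, $m\ge1$ a cardinal, and $W=c_0(m,C_0(\alpha,X))$. Let $H$ be a Banach space that embeds in none of the spaces $C(\gamma,V)$, $1\le\gamma<\alpha$, and let $T:H\to W$ satisfy $\|T\|\le1$. Then for each $w\in W$ there is a unit vector $h\in H$ such that, for both signs,
$$\|w\pm Th\|^q\le\|w\|^q+2 .$$
\end{lemma}

\begin{proof}
Regard $W$ as the space of continuous $X$-valued functions on $m\times[1,\alpha)$ that vanish at infinity. Let $\epsilon>0$. Since $w$ has relatively compact range, there are an integer $N$ and a set $A=F\times[1,\gamma]$, with $F$ finite and nonempty and $1\le\gamma<\alpha$, such that the projection $Pz=\chi_AQ_Nz$ satisfies $\|w-Pw\|<\epsilon$. The range of $P$ is isomorphic to $C(\gamma,V^{N|F|})\sim C(\gamma,V)$. So $PT$ is not an embedding, and $\|PTh\|<\epsilon$ for some unit vector $h$.

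For every $z\in W$,
$$\|Pw+(I-P)z\|^q\le\|w\|^q+\|z\|^q .$$
Indeed, off $A$ the function on the left equals $z$. At $t\in A$ it is the sum of the operators $Q_Nw(t)$ and $(I-Q_N)z(t)$, whose ranges are disjointly supported in $l_q$. Taking $z=\pm Th$ gives $\|w\pm Th\|\le(\|w\|^q+1)^{1/q}+2\epsilon$, which suffices for small $\epsilon$.
\end{proof}

Part (a) of the next theorem also follows from \cite{S1} and \cite{G2}. The nested intervals in the proof of (b) come from Bessaga and Pe\l czy\'nski \cite{BP}. Rondo\v s and Somaglia \cite{RS} proved a general form of (b) for range spaces not containing $c_0$, a condition that $X$ fails when $p\le q$.

\begin{theorem}\label{noembed}
For every infinite ordinal $\xi$:
\begin{enumerate}
\item[(a)] $l_1(\tau)\not\hr C(\xi,X_\kappa)$ for each infinite cardinal $\tau>\kappa$;
\item[(b)] $C(\xi^\omega)\not\hr C(\xi,X_\kappa)$.
\end{enumerate}
\end{theorem}

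\begin{proof}
We use induction on $\xi$. Let $\alpha$ be the base of $\xi$, and let $W\sim C(\xi,X)$ be as in Lemma \ref{hump}. Neither $l_1(\tau)$ nor $C(\alpha)$ embeds in $C(\gamma,V)$ for $1\le\gamma<\alpha$. For finite $\gamma$ this follows from (V2) and (V1). For infinite $\gamma$ it follows from the induction hypothesis, because $V\hr X$ and $\gamma^\omega\le\alpha$. So Lemma \ref{hump} applies to both spaces.

Let $T$ be an operator of norm at most $1$ from $l_1(\tau)$ or from $C(\xi^\omega)=C(\alpha^\omega)$ into $W$. For each $n$ we find $h_1,\dots,h_n$ with
\begin{equation}\label{gap}
\|h_1+\dots+h_n\|\ge n/2,\qquad \|T(h_1+\dots+h_n)\|\le(2n)^{1/q}.
\end{equation}
Since $q>1$, this shows that $T$ is not an embedding. Each $h_i$ will be obtained, up to sign, from Lemma \ref{hump}, applied to $w=T(h_1+\dots+h_{i-1})$ and a suitable subspace $H$. The second inequality is then automatic.

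(a) Write $l_1(\tau)$ as the $l_1$-sum of $n$ copies of itself, and take $h_i$ in the $i$th copy. Then $\|h_1+\dots+h_n\|=n$.

(b) Call a subinterval $J=(s,s+\alpha^k]$ of $[1,\alpha^\omega]$ a \emph{$k$-block}. It is a nonempty clopen set. For $k\ge1$ define a continuous surjection $\pi:J\to[1,\alpha]$ by
$$\pi(t)=\min\{\beta:\ t\le s+\alpha^{k-1}\beta\}.$$
The functions $f\circ\pi$, $f\in C(\alpha)$, extended by $0$ off $J$, form an isometric copy $H_J$ of $C(\alpha)$. The fibre of $\pi$ over a successor ordinal is a $(k-1)$-block, and successor ordinals are dense in $[1,\alpha]$. So every unit vector of $H_J$, after a possible change of sign, exceeds $1/2$ on some $(k-1)$-block contained in $J$.

Start with $J_0=(0,\alpha^n]$. For $i=1,\dots,n$ take $h_i\in H_{J_{i-1}}$ from Lemma \ref{hump}, choosing its sign and an $(n-i)$-block $J_i\subset J_{i-1}$ so that $h_i>1/2$ on $J_i$. Then $h_1+\dots+h_n>n/2$ on $J_n$, and \eqref{gap} holds.
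\end{proof}

The following theorem is due to Alspach and Galego \cite[Section 3]{AG2}. The proof is a shortened form of their block diagonal argument.

\begin{theorem}\label{c0l1}
$c_0(l_1)\not\hr X_\kappa$.
\end{theorem}

\begin{proof}
Suppose that $T:c_0(l_1)\to X$ satisfies $\|Tx\|\ge2\|x\|$ for all $x$, and let $H_j$ be the $j$th summand of $c_0(l_1)$. We claim that, given $w\in X$, every $H_j$ with $j$ large contains a unit vector $h$ such that
\begin{equation}\label{grow}
\|w+Th\|^q\ge\|w\|^q+1/2 .
\end{equation}
Repeated use of the claim gives unit vectors $h_1,\dots,h_n$ in distinct summands with $\|T(h_1+\dots+h_n)\|^q\ge n/2$. This is impossible for large $n$, as $\|h_1+\dots+h_n\|=1$.

To prove the claim, let $0<\epsilon<1/2$. Choose $N$, and a projection $R$ of $c_0(\kappa,l_p)$ onto finitely many of its summands, so that $w'=Q_NwR$ is within $\epsilon$ of $w$. Unit vectors taken one from each $H_j$ are equivalent to the basis of $c_0$, so (V1) gives $\|Q_NT|_{H_j}\|<\epsilon$ for all large $j$. Fix such a $j$. The space $\{uR:u\in X\}$ embeds in $X_1$, which does not contain $l_1$ by Theorem \ref{noembed}(a). Hence $\|(Th)R\|<\epsilon$ for some unit vector $h\in H_j$.

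Now $z=(I-Q_N)(Th)(I-R)$ is within $2\epsilon$ of $Th$, so $\|z\|\ge1$. Evaluating $w'+z$ at the vectors $Rx+(I-R)x'$ with $\|x\|,\|x'\|\le1$, all of which lie in the unit ball, we get $\|w'+z\|^q\ge\|w'\|^q+1$. Since $w'+z$ is within $3\epsilon$ of $w+Th$, we obtain \eqref{grow} when $\epsilon$ is small.
\end{proof}

\section{Copies of $C_0(\alpha,Y)$ in $C_0(\alpha,Z)$ spaces}\label{copies}

We first check the hypothesis of the cancellation law for the spaces that concern us.

\begin{lemma}\label{kill}
Let $m\ge1$ and $\tau>\max\{m,\omega\}$ be cardinals. Every operator $U:c_0(\tau)\to c_0(m,X)$ vanishes at one of the basis vectors $e_i$, $i<\tau$. In particular, $c_0(\tau)\not\hr c_0(m,X)$.
\end{lemma}

\begin{proof}
For $j<m$ and $N\ge1$, the operator $x\mapsto Q_N((Ux)_j)$ maps into a copy of $V$. By (V1) it is nonzero at only countably many $e_i$. So $Ue_i\ne0$ for at most $\max\{m,\omega\}$ indices $i$.
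\end{proof}

The operator $S$ constructed below plays the part of the map that an embedding induces between the bidual quotients of \cite{Se,Kis,G21,Ca}. For $Y=Z=\mathbb R$ and $\alpha=\omega_1$, it is essentially the scalar that Loy and Willis \cite{LW} attach to an operator on $C(\omega_1)$. Averaging of the kind used to bound $S$ from below is familiar from distance estimates for $C(K)$ spaces; see \cite{RS} and the references there.

\begin{theorem}\label{cancel}
Let $\alpha$ be an uncountable regular cardinal, and let $Z$ be a Banach space such that every operator from $c_0(\alpha)$ to $Z$ vanishes at one of the basis vectors. Then, for every Banach space $Y$,
$$C_0(\alpha,Y)\hr C_0(\alpha,Z)\ \Longrightarrow\ Y\hr Z .$$
\end{theorem}

\begin{proof}
Recall that a continuous map from $[1,\alpha)$ to a Banach space is eventually constant. Indeed, for each $k$ its oscillation on some tail is at most $1/k$, since otherwise it would diverge along an increasing sequence, whose supremum is less than $\alpha$. These countably many tails have a tail in common. In particular, each member of $C_0(\alpha,Z)$ is eventually $0$.

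Let $T:C_0(\alpha,Y)\to C_0(\alpha,Z)$ satisfy $\|f\|\le\|Tf\|\le M\|f\|$. Fix $y\in Y$ and put
$$g_\beta=T(\chi_{[1,\beta]}\,y),\qquad 1\le\beta<\alpha .$$
For each $t<\alpha$, the map $\beta\mapsto g_\beta(t)$ is eventually constant. Otherwise, by regularity, we could choose recursively $\alpha$ disjoint intervals $J_i=(\beta_i,\beta_i']$ with $T(\chi_{J_i}y)(t)\ne0$. Then $e_i\mapsto T(\chi_{J_i}y)(t)$ would define an operator from $c_0(\alpha)$ to $Z$ vanishing at no basis vector.

Let $g(t)=\lim_\beta g_\beta(t)$. By regularity, for each $t<\alpha$ we have $g=g_\beta$ on $[1,t]$ for all large $\beta$. So $g$ is continuous on $[1,\alpha)$, and it is constant on some tail $(t_0,\alpha)$. Denote this constant by
$$Sy=\lim_{t\to\alpha}\ \lim_{\beta\to\alpha}\ T(\chi_{[1,\beta]}\,y)(t).$$
The map $S:Y\to Z$ is linear and $\|S\|\le M$.

It remains to show that $\|Sy\|\ge\|y\|$. Given $n$, choose successively
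$$t_0<\beta_1<t_1<\dots<\beta_{2n}<t_{2n}<\alpha$$
so that $g_{\beta_i}=g$ on $[1,t_{i-1}]$ and $g_{\beta_i}=0$ on $(t_i,\alpha]$. Let
$$f=\frac1n\sum_{i=1}^n\chi_{(\beta_i,\beta_{n+i}]}\,y,\qquad\text{so that}\qquad Tf=\frac1n\sum_{i=1}^n(g_{\beta_{n+i}}-g_{\beta_i}).$$
Then $f(\beta_{n+1})=y$, and $Tf$ vanishes outside $(t_0,t_{2n}]$. On $(t_{k-1},t_k]$ the function $g_{\beta_i}$ equals $0$ if $i<k$ and equals $Sy$ if $i>k$. On this interval, therefore, $nTf=r\,Sy\pm g_{\beta_k}$ for an integer $r$ with $|r|\le n$. Hence
$$\|y\|\le\|f\|\le\|Tf\|\le\|Sy\|+\frac{M\|y\|}{n},$$
and we let $n\to\infty$.
\end{proof}

\section{The classification of the $\K(C(\lambda,l_p),C(\xi,l_q))$ spaces}\label{class}

We begin with the necessary conditions.

\begin{theorem}\label{nec}
Let $1<p,q<\infty$, let $\lambda,\mu$ be nonzero ordinals, and let $\xi,\eta$ be infinite ordinals. Suppose that
$$\K(C(\lambda,l_p),C(\xi,l_q))\sim\K(C(\mu,l_p),C(\eta,l_q)).$$
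Then $\kappa(\lambda)=\kappa(\mu)$. Moreover, either $C(\xi)\sim C(\eta)$, or there are an uncountable regular cardinal $\alpha$ and $1\le m,n\le\omega$ with $C(\xi)\sim C(\alpha m)$ and $C(\eta)\sim C(\alpha n)$. In the second alternative, $m$ and $n$ can be taken finite unless $c_0(X_{\kappa(\lambda)})\hr X_{\kappa(\lambda)}$.
\end{theorem}

\begin{proof}
By \eqref{reduce}, $C(\xi,X_{\kappa(\lambda)})\sim C(\eta,X_{\kappa(\mu)})$. The second space contains $l_1(\kappa(\mu))$, so Theorem \ref{noembed}(a) rules out $\kappa(\mu)>\kappa(\lambda)$. By symmetry $\kappa(\lambda)=\kappa(\mu)$. Put $X=X_{\kappa(\lambda)}$.

Since $C(\eta)\hr C(\xi,X)$, Theorem \ref{noembed}(b) gives $\eta<\xi^\omega$. Likewise $\xi<\eta^\omega$, so $\xi$ and $\eta$ have the same base $\alpha$. Write $C(\xi)\sim C(\alpha m)$ and $C(\eta)\sim C(\alpha n)$ as in \eqref{normal}. If $m=n$, then $C(\xi)\sim C(\eta)$. Otherwise $\alpha$ is an uncountable regular cardinal, and we may suppose that $m<n\le\alpha$. By \eqref{vector},
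$$C_0(\alpha,c_0(n,X))\sim C_0(\alpha,c_0(m,X)).$$
Lemma \ref{kill}, with $\tau=\alpha$, allows us to apply Theorem \ref{cancel}, and we get
$$c_0(n,X)\hr c_0(m,X).$$
A second use of Lemma \ref{kill} gives $n\le\max\{m,\omega\}$. As $m<n$, this forces $m<n\le\omega$. Finally, if $n=\omega$, then $c_0(X)\hr X^m\sim X$.
\end{proof}

The next two statements are the main theorems of \cite{AG2}. The first is now free of any restriction on $|\lambda|$, and it does not require $p\le q$.

\begin{theorem}\label{infinite}
Let $1<p,q<\infty$ and let $\lambda,\mu,\xi,\eta$ be infinite ordinals. The following are equivalent.
\begin{enumerate}
\item[(a)] $\K(C(\lambda,l_p),C(\xi,l_q))\sim\K(C(\mu,l_p),C(\eta,l_q))$.
\item[(b)] $|\lambda|=|\mu|$, and either $C(\xi)\sim C(\eta)$, or $C(\xi)\sim C(\alpha m)$ and $C(\eta)\sim C(\alpha n)$ for some uncountable regular cardinal $\alpha$ and some $1\le m,n<\omega$.
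\end{enumerate}
\end{theorem}

\begin{proof}
Let $X=X_{|\lambda|}$. It contains $l_1$, so $c_0(X)\not\hr X$ by Theorem \ref{c0l1}. Hence (a) implies (b) by Theorem \ref{nec}.

Assume (b). By \eqref{reduce} it suffices to show that $C(\xi,X)\sim C(\eta,X)$. If $C(\xi)\sim C(\eta)$, tensor with $X$. In the other case $c_0(m,X)\sim X\sim c_0(n,X)$, so by \eqref{vector} both spaces are isomorphic to $C_0(\alpha,X)$.
\end{proof}

\begin{theorem}\label{finite}
Let $1<p\le q<\infty$, let $1\le\lambda,\mu<\omega$, and let $\xi,\eta$ be infinite ordinals. The following are equivalent.
\begin{enumerate}
\item[(a)] $\K(C(\lambda,l_p),C(\xi,l_q))\sim\K(C(\mu,l_p),C(\eta,l_q))$.
\item[(b)] Either $C(\xi)\sim C(\eta)$, or $C(\xi)\sim C(\alpha m)$ and $C(\eta)\sim C(\alpha n)$ for some uncountable regular cardinal $\alpha$ and some $1\le m,n\le\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{nec} shows that (a) implies (b). The converse is proved as in Theorem \ref{infinite}, with $X=X_1$, because Lemma \ref{absorb} gives $c_0(m,X_1)\sim X_1$ for all $1\le m\le\omega$.
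\end{proof}

\begin{remark}
Finite values of $\xi$ are covered as well, since then $C(\xi,X_\kappa)\sim X_\kappa$. Theorem \ref{noembed}(a) still shows that the isomorphism class determines $\kappa$. If $\kappa=1$ and $p\le q$, Lemma \ref{absorb} lets us replace $\xi$ by $\omega$. If $\kappa$ is infinite, then $X_\kappa\not\sim C(\eta,X_\kappa)$ for every infinite $\eta$, because the latter space contains $c_0(l_1)$ and the former does not.
\end{remark}

\end{document}
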